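# Hysteresis and splitting of the jamming point in a mean-field model of frictional granular particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jamming of sheared rigid grains is analyzed in a model which keeps Coulomb's law exactly and replaces the contact geometry by a Gaussian random matrix. It is proved that, for every friction coefficient $\mu>0$, a static solid and a flowing liquid carry the same shear stress over a range of densities whose width stays positive in the thermodynamic limit. For weak friction, the scaling function of the viscosity and three critical densities $\phi_S<\phi_C<\phi_L$ are obtained in closed form. The frictionless scaling law holds, up to a second-order correction, with the fictitious density $\phi_L$, which lies midway between $\phi_S$ and the frictionless jamming point.

## I. Introduction

Grains, foams, and emulsions flow when they are dilute and become rigid when they are dense [1]. For frictionless particles, the elastic and rheological properties near this jamming transition follow scaling laws around one density $\phi_J$ [2,3]. Much of the theory of that point comes from mean-field models in which the contact geometry is random [4].

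Friction changes this picture. In simulations of sheared disks, Otsuki and Hayakawa [5] found three critical densities $\phi_S<\phi_C<\phi_L$. Solid and liquid branches coexist roughly between $\phi_S$ and $\phi_C$, and the liquid obeys the frictionless scaling law if $\phi_J$ is replaced by the fictitious density $\phi_L$. Related coexistence and hysteresis have been reported in other simulations [6,7] and in experiments [8]. The existing explanations postulate a constitutive relation [7,9] or use scaling arguments with a measured exponent [10]. Three questions therefore remain:

1. Does the splitting follow from Coulomb's law alone, in an infinite system?
2. Does it persist at weak friction? In Ref. [5] a loop was detected only for $\mu>0.5$.
3. What determines $\phi_L$, which has so far been a fitting parameter?

In this paper, we answer these questions with proofs for a mean-field model. To our knowledge, it is the first microscopic model for which they have been settled. Section II A introduces the model and three lemmas. In Sec. II B, we prove the coexistence of the two branches for every $\mu>0$. The end of the liquid branch is located in Sec. II C, and the scaling law with the fictitious density is derived in Sec. II D. Section III compares the results with earlier work and states their limitations.

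## II. Analytical result

### A. Setup of the model

Let us consider rigid grains with $N$ degrees of freedom and $M$ potential contacts. As in two dimensions, each contact $a$ has one normal and one tangential direction. The ratio $\phi=\lim M/N$ plays the role of the density. The nonaffine velocities, including angular ones, form a vector $x\in\mathbb R^N$. At shear rate $\dot\gamma$, the relative velocities $u=(u_n,u_t)\in\mathbb R^{2M}$ are

$$u=\dot\gamma w+Ax,\qquad w=g-b\,\mathbf e . \tag{1}$$

Here $\mathbf e$ has normal components 1 and tangential components 0, and $A$ consists of the $M\times N$ blocks $A_n$ and $A_t$. The entries of $A$ and $g$ are independent centered Gaussians, with variances $1/N$ and $1$, respectively. The constant $b\ge0$ represents the excess of contacts along the compressive direction.

The contact forces $F=(f,t)$ obey, at every contact,

$$f\ge0,\quad u_n\ge0,\quad fu_n=0,\quad |t|\le\mu f,\quad tu_t=-\mu f|u_t|, \tag{2}$$

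and they balance a drag,

$$\zeta x=A^TF. \tag{3}$$

The combination of rigid contacts and drag follows Ref. [11], and the Gaussian geometry follows Ref. [4]. The random affine term is motivated by Ref. [12].

We write $\langle v,v'\rangle=v\cdot v'/N$ and $\|v\|^2=\langle v,v\rangle$. The pressure and the shear stress are

$$P=\langle F,\mathbf e\rangle,\qquad S=-\langle F,w\rangle .$$

A *solid* is a solution with $\dot\gamma=0$, $x=0$, and $S>0$. A *liquid* is a solution with $\dot\gamma>0$, and its viscosity is $\eta=S/(\zeta\dot\gamma)$. The choice $\zeta\propto\dot\gamma$ mimics collisions of dry grains and gives Bagnold's law $S\propto\eta\dot\gamma^2$. Since Eq. (2) is invariant under separate rescalings of $u$ and $F$, we set $\zeta=\dot\gamma=1$ for liquids.

"With high probability" (w.h.p.) means with probability tending to 1 as $N\to\infty$. For $\phi\le4$, w.h.p. the operator norm of $A$ is bounded and $\|w\|\le W$, where $W$ depends only on $b$ [13].

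Let $K=\{|t|\le\mu f,\ f\ge0\}$ be the Coulomb cone, with half angle $\alpha=\arctan\mu$. Let $\mathcal K=K^M$, and let $\Pi$ be the orthogonal projection onto $K$ or $\mathcal K$. For a planar standard Gaussian $h$, the point $\Pi h$ is interior to $K$ with probability $\alpha/\pi$ and lies on a boundary ray with probability $1/2$. Integration in polar coordinates gives

$$\mathbb E|\Pi h|^2=\frac12+\frac{2\alpha}{\pi}=\frac1{\phi_S},\qquad \phi_S\equiv\frac{2\pi}{\pi+4\arctan\mu}. \tag{4}$$

We put $\phi_J=\phi_S(0)=2$ and $c=\sqrt{2/\pi}$.

We use Gordon's inequality [14] in the form given in Ref. [15]. Let the matrix $G$ and the vectors $h_1,h_2$ have independent standard Gaussian entries. Let $z$ range over a compact set of unit vectors and $v$ over a compact set, and let $\psi(z,v)$ be continuous. Then, for every $s$,

$$\Pr\Big[\min_z\max_v\,(v\cdot Gz+\psi)<s\Big]\le2\Pr\Big[\min_z\max_v\,(h_1\cdot v+|v|\,h_2\cdot z+\psi)\le s\Big]. \tag{5}$$

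In the applications, $h$ denotes the auxiliary Gaussian vector on the contacts and $h'$ the other one.

The first lemma restricts the possible forces and velocities.

**Lemma 1.** *Fix $\mu\ge0$, $\xi>0$, and a bounded interval of values of $\beta$. The following hold w.h.p.*

*(a) For all $F\in\mathcal K$ with $\|F\|=1$,*

$$\langle F,g\rangle^2+(1-\|A^TF\|)_+^2\le\phi/\phi_S+\xi. \tag{6}$$

*(b) For all $x$ and $\beta$, with $y=(1+\|x\|^2)^{-1/2}$,*

$$\|\Pi(\beta\mathbf e-yg-yAx)\|\ge\big[\phi\,\mathbb E|\Pi((\beta,0)+h)|^2\big]^{1/2}-\sqrt{1-y^2}-\xi. \tag{7}$$

*Proof.* (a) Fix a unit vector $(c_1,c_2)$ with $c_1\ge0$. Conditionally on $g$, apply Eq. (5) to the minimum over $F$ of $c_1\|A^TF\|-c_2\langle F,g\rangle$. The auxiliary minimum is at least

$$c_1\|h'\|-\|\Pi(c_1h+c_2g)\|\to c_1-\sqrt{\phi/\phi_S}.$$

Thus $c_1(1-\|A^TF\|)+c_2\langle F,g\rangle\le\sqrt{\phi/\phi_S}+o(1)$ for all $F$. A finite net of values of $(c_1,c_2)$ gives Eq. (6).

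(b) Write $y(g+Ax)=Gz$, with $G=(g,\sqrt NA)$ and the unit vector $z=y(1,x/\sqrt N)$. The left side of Eq. (7) is the maximum of $v\cdot(\beta\mathbf e-Gz)/\sqrt N$ over $v\in\mathcal K$ with $|v|\le1$. Its auxiliary counterpart is at least $\|\Pi(\beta\mathbf e+h)\|-|h'\cdot z|/\sqrt N$. Uniformly in $z$, the last term is at most $\sqrt{1-y^2}+o(1)$. Apply Eq. (5) with $\sqrt{N(1-y^2)}$ included in $\psi$, and use a finite net in $\beta$. ∎

Suppose that $g_n-b_*\mathbf 1+A_nx\ge0$ for some $b_*$ in a bounded interval. Then the left side of Eq. (7), taken for the cone with $\mu=0$ and with $\beta=b_*y$, vanishes. Convexity gives $\mathbb E(\beta+h_n)_+^2\ge\frac12+c\beta$. Hence, for $\xi\le1$,

$$y^2+c\phi\,b_*y\le1-\phi/2+3\xi. \tag{8}$$

In particular, w.h.p. no liquid exists for $\phi>\phi_J$.

The second lemma shows that nearly balanced forces are almost unique near $\phi_S$. Define

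$$\mathcal F_\epsilon=\{F\in\mathcal K:\|F\|=1,\ \|A^TF\|\le\epsilon\},\qquad \mathcal X_\epsilon=\{x:\|x\|=1,\ \|(A_nx)_-\|\le\epsilon\},$$

where $v_\pm$ are the positive and negative parts of $v$.

**Lemma 2.** *Fix $\mu\ge0$, $\nu>0$, and a Lipschitz function $\chi$ on $\mathbb R^2$. If $\epsilon$ is small enough and $|\phi/\phi_S-1|\le\epsilon$, then w.h.p.:*

*(a) every $F\in\mathcal F_\epsilon$ satisfies $|N^{-1}\sum_a\chi(F_a)-\phi_S\,\mathbb E\chi(\Pi h)|\le\nu$;*

*(b) $\mathcal F_\epsilon$ has diameter at most $\nu$;*

*(c) for $\mu=0$, $\mathcal X_\epsilon$ has diameter at most $\nu$.*

*Proof.* (a) Consider the compact set of $F\in\mathcal K$ with $\|F\|=1$ whose deviation is at least $\nu$. By the law of large numbers and the Lipschitz property, w.h.p. all of them satisfy $\|F-\Pi h\|\ge\ell$, where $\ell>0$ is independent of small $\epsilon$. On this set,

$$\langle h,F\rangle\le\langle\Pi h,F\rangle\le\tfrac12(\|\Pi h\|^2+1-\ell^2).$$

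The auxiliary counterpart $\|h'\|-\langle h,F\rangle$ of $\|A^TF\|$ is therefore at least $(\ell^2-\epsilon)/2-o(1)$. This exceeds $\epsilon$ when $\epsilon<\ell^2/3$, so Eq. (5) proves (a).

(b) Apply (a) with $\chi=f$. For any $\nu_1>0$ there is $\epsilon_1$ such that all members of $\mathcal F_{\epsilon_1}$ have a pressure within $\nu_1$ of a constant $p_0>0$. Take $F,F'\in\mathcal F_\epsilon$. Their sum has pressure at least $2(p_0-\nu_1)$, so its norm is bounded below. For small $\epsilon$, the normalized sum thus belongs to $\mathcal F_{\epsilon_1}$. This gives

$$\|F+F'\|\ge2\,\frac{p_0-\nu_1}{p_0+\nu_1},\qquad \|F-F'\|^2=4-\|F+F'\|^2=O(\nu_1).$$

(c) The range of $A_n$ is a uniformly distributed $N$-dimensional subspace of $\mathbb R^M$. It has the law of the kernel of $A'^T$, where $A'$ is an $M\times(M-N)$ Gaussian matrix. The aspect ratio $\phi/(\phi-1)$ of $A'$ is again close to 2. If $v$ is in this kernel, $\|v\|=1$, and $\|v_-\|$ is small, then $A'^Tv_+=A'^Tv_-$ is small. By (b) for $A'$, all such $v$ are close to each other. The singular values of $A_n$ lie between $\sqrt\phi-1-o(1)$ and $\sqrt\phi+1+o(1)$ [13]. Hence the directions of the preimages of these $v$ are also close to each other. ∎

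The third lemma produces solutions. Fix $P_0>0$. A *dilating state* is a solution of Eqs. (1)–(3) with $\dot\gamma=\zeta=1$ and $P=P_0$, in which $b$ is replaced by $b-\lambda$ for some $\lambda>0$. Liquids (for which $\lambda=0$) and dilating states are together called *trial states*.

**Lemma 3.** *For every $A$, $w$, and $P_0$, a trial state exists.*

*Proof.* We use the form of Coulomb's law due to De Saxcé and Feng [16]. Put $\tilde u=(u_n+\mu|u_t|,u_t)$. Then Eq. (2) holds if and only if $F\in\mathcal K$, $\tilde u$ lies in the dual cone $\mathcal K^*=\{v:v_n\ge\mu|v_t|\}$, and $F\cdot\tilde u=0$.

Let $u=w+AA^TF$, and let $Q$ be the compact polytope $\{F\in\mathcal K:P\le P_0\}$. By Brouwer's theorem, the map which sends $F$ to the projection of $F-\tilde u(F)$ onto $Q$ has a fixed point $F$. This point minimizes $F'\cdot\tilde u(F)$ over $F'\in Q$. Linear programming duality gives $\lambda\ge0$ such that

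$$\tilde u+\lambda\mathbf e\in\mathcal K^*,\qquad F\cdot(\tilde u+\lambda\mathbf e)=0,\qquad\lambda(P_0-P)=0 .$$

This is a trial state. ∎

Taking the scalar product of $F$ with the contact velocities, we find that every trial state satisfies the power balance

$$\|x\|^2+\mu\langle f,|u_t|\rangle=(b-\lambda)P-\langle F,g\rangle\le W\|F\|. \tag{9}$$

### B. Hysteresis at arbitrary friction

First, let us determine where the solid branch exists.

**Theorem 1.** *If $\phi<\phi_S$, w.h.p. there is no solid. If $\phi>\phi_S$, w.h.p. there is a solid for every $S>0$, and in probability*

$$\max_{\rm solids}\frac{S-bP}{\|F\|}\to\sqrt{\phi/\phi_S-1}. \tag{10}$$

*Proof.* A solid has $A^TF=0$ and $S-bP=-\langle F,g\rangle$. Equation (6) gives the first claim and the upper bound in Eq. (10). For the lower bound, the minimax theorem and Eq. (7) with $\beta=0$ give

$$\max_{F\in\mathcal K,\ \|F\|\le1,\ A^TF=0}-\langle F,g\rangle=\inf_x\|\Pi(-g-Ax)\|\ge\inf_{0<y\le1}\frac{\sqrt{\phi/\phi_S}-\xi-\sqrt{1-y^2}}{y}.$$

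For small $\xi$, the last infimum equals $[(\sqrt{\phi/\phi_S}-\xi)^2-1]^{1/2}$. Since $b\ge0$, the maximizer has $S>0$, and it can be rescaled to any stress. ∎

Next, we show that the liquid survives the appearance of the solid.

**Theorem 2.** *For every $\mu>0$ and $b\ge0$, there are $\epsilon>0$ and $\eta_{\max}<\infty$ with the following property. For each $\phi\le(1+\epsilon)\phi_S$, w.h.p. a liquid exists and every liquid has $\eta\le\eta_{\max}$. For $\mu=0$, a liquid exists w.h.p. at each $\phi<\phi_J$.*

*Proof.* We choose $\epsilon<1$ below and put $R=16W/\epsilon^2$ and $P_0=2R$. Call a trial state *large* if $\|F\|\ge R$. Every dilating state is large, because $P\le\sqrt\phi\,\|F\|$. If there is no large state, Lemma 3 therefore supplies a liquid, and every liquid has $\eta\le WR$.

Let us exclude large states. By Eq. (9), the normalized force $\hat F=F/\|F\|$ of a large state belongs to $\mathcal F_{\epsilon/4}$. For $\phi<(1-\epsilon)\phi_S$, this contradicts Eq. (6). That argument works for any $\epsilon$ and any $\mu\ge0$, and so it proves the last claim. From now on, $\mu>0$ and $|\phi/\phi_S-1|\le\epsilon$.

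*Step 1: patterns.* The *pattern* of $F$ labels each contact as unloaded, sticking (interior of $K$), or sliding with either sign of $t_a$ (boundary ray of $K$). Let $L$ be the set of loaded contacts and $I\subset L$ the set of sticking ones.

Equation (2) imposes $|L|+|I|$ linear equations, namely $u_n=0$ on $L$ and $u_t=0$ on $I$. Each contains its own component of $g$, while $(x,\lambda)$ has $N+1$ components. Almost surely, then,

$$|L|+|I|\le N+1. \tag{11}$$

Given the pattern, $F$ also has $|L|+|I|$ free components. With $x=A^TF$, the equations form a square linear system. For a dilating state we add the unknown $\lambda$ and the equation $P=P_0$. The matrix of the system depends only on $A$ and the pattern. If it is singular, almost surely there is no solution. Otherwise $x$ is determined *without reference to $g_t$ on the sliding contacts*.

*Step 2: each pattern is improbable.* We have

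$$\phi_S\Pr(\Pi h\ne0)=\frac{\pi+2\alpha}{\pi+4\alpha}>\frac23 .$$

By Lemma 2(a), there is $\tau_1>0$, depending only on $\mu$, such that at least $0.65N$ contacts have $\hat f_a\ge\tau_1$ once $\epsilon$ is small. By Eq. (11), at least $0.3N-1$ of them slide.

Equation (9) bounds the sum of $|u_{t,a}|$ over these contacts by $NW/(\mu\tau_1)$. The sum of $|(A_tx)_a|$ over them is therefore at most $C_1N$, where $C_1=W/(\mu\tau_1)+2W$. Consequently, the set

$$J=\{a\ \text{sliding}:\ |(A_tx)_a|\le10C_1\}$$

has at least $0.1N$ elements.

Now fix $A$, a pattern, and all components of $g$ except $g_t$ on the sliding contacts. By Step 1, this fixes $x$ and $J$. Coulomb's law prescribes the sign of $g_{t,a}+(A_tx)_a$ for each $a\in J$. These events are independent, and each has probability at most $q=\Phi(10C_1)<1$, where $\Phi$ is the normal distribution function. Thus a given pattern yields a trial state with $|J|\ge0.1N$ with probability at most $2q^{0.1N}$. The factor 2 counts the two kinds of trial state. Note that $q$ does not depend on $\epsilon$.

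*Step 3: few patterns are possible.* Fix $\nu>0$, and choose $F^0\in\mathcal F_\epsilon$ as a function of $A$ alone. (If this set is empty, there is nothing to prove.) Let $L^0$ be the set of contacts with $|F^0_a|\ge\tau$. Let $I^0\subset L^0$ be the set where $F_a^0$ is at distance at least $\tau$ from the boundary of $K$.

By Eq. (4),

$$\phi_S\big[\Pr(\Pi h\ne0)+\Pr(\Pi h\ \text{is interior})\big]=1.$$

Lemma 2(a) therefore gives $|L^0|+|I^0|\ge(1-\nu)N$ if first $\tau$ and then $\epsilon$ are small enough.

Call a contact *good* if $|\hat F_a-F^0_a|<\frac12\tau\sin\alpha$. By Lemma 2(b), all but $\nu N$ contacts are good when $\epsilon$ is small. A good contact in $L^0$ is loaded, and a good contact in $I^0$ sticks. If a good contact in $L^0$ slides, its tangential force has the sign of $t^0_a$. From Eq. (11) we obtain

$$|L\setminus L^0|+|I\setminus I^0|\le3\nu N+1.$$

Define a reference pattern which sticks on $I^0$, slides with the sign of $t_a^0$ on $L^0\setminus I^0$, and is unloaded elsewhere. The pattern of any large state differs from it at no more than $4\nu N+1$ contacts. There are at most $\exp[O(\nu\ln\nu^{-1})N]$ such patterns, and their list depends only on $A$.

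Finally, choose $\nu$ so that this number is below $q^{-0.05N}$, and then choose $\tau$ and $\epsilon$. A union bound over the list excludes all large states w.h.p. ∎

Theorems 1 and 2 show that both branches carry any given stress $S>0$ for $\phi_S<\phi\le(1+\epsilon)\phi_S$. They are separated by a gap, since the solid has $\dot\gamma=0$ and every liquid has $\zeta\dot\gamma\ge S/\eta_{\max}$. A sample which stays on its branch as long as that branch exists thus traces a hysteresis loop when $\phi$ is cycled at fixed $S$. In particular, its shear rate jumps when it melts at $\phi_S$.

### C. Critical densities and phase diagram

Let $\phi_C$ be the largest density such that a liquid exists w.h.p. at each $\phi<\phi_C$. We have shown that

$$\phi_S<\phi_C\le\phi_J\quad(\mu>0),\qquad\phi_S=\phi_C=\phi_J\quad(\mu=0).$$

To locate $\phi_C$ at weak friction, we introduce

$$\Delta=\frac\pi4(\phi_J-\phi),\qquad m=\sqrt{b^2+\Delta},\qquad r=\frac{\mu}{m(m-b)}. \tag{12}$$

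The limit $N\to\infty$ is always taken first, and $\simeq$ means that the ratio of the two sides tends to 1.

**Theorem 3.** *Let $\mu\ge0$ and $\Delta>0$ tend to zero, with $b\ge0$ bounded and $r\to r_0\in[0,\infty]$. If $r_0>1$, w.h.p. there is no liquid. If $r_0<1$, w.h.p. a liquid exists, and every liquid satisfies*

$$\eta\simeq\frac{\pi}{2(m-b)^2(1-r)},\qquad\frac SP\simeq m,\qquad\frac{\|x\|^2}{\dot\gamma^2}\simeq\frac{\pi}{2(m-b)^2}. \tag{13}$$

Uniqueness of the liquid is not assumed.

*Proof.* Put $\varepsilon=\mu+\Delta$, $\xi=\varepsilon^2$, and $P_0=\varepsilon^{-4}$. The symbols $O$ and $o$ refer to $\varepsilon\to0$. They hold w.h.p., uniformly over all trial states. For such a state, write $b_*=b-\lambda$, $\rho=\|x\|$, $y=(1+\rho^2)^{-1/2}$, and

$$\theta=\frac\rho{\|F\|},\quad p=\frac P{\|F\|},\quad\sigma=-\frac{\langle F,g\rangle}{\|F\|},\quad d=\frac{\mu\langle f,|u_t|\rangle}{\|F\|}.$$

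Here $F\neq0$, since otherwise $\lambda=0$ and $x=0$, which contradicts Eq. (8). Equations (9) and (6) become

$$\theta\rho+d=b_*p+\sigma\le W, \tag{14}$$

$$\sigma^2\le c^2(2\mu-\Delta)+2\theta+O(\varepsilon^2). \tag{15}$$

*Step 1: orders of magnitude.* For a liquid, Eq. (8) gives $y=O(\sqrt\varepsilon)$, and then Eq. (14) gives $\theta=O(\sqrt\varepsilon)$. For a dilating state, Eq. (9) gives $\theta=O(\varepsilon^2)$. In both cases,

$$\|f\|\simeq\|F\|,\qquad \|A_n^Tf\|/\|f\|=O(\theta+\mu)=o(1).$$

Lemma 2 for the frictionless cone thus applies to $f/\|f\|$ and gives $p=2\,\mathbb E(h_n)_++o(1)=c+o(1)$.

For a dilating state, Eqs. (14) and (15) now imply $b_*\ge-O(\sqrt\varepsilon)$. Hence Eq. (8) gives $y=O(\sqrt\varepsilon)$ and $b_*y=O(\varepsilon)$ for every trial state. Multiplying Eq. (14) by $y$ and using Eq. (15), we obtain

$$\theta\le O(\varepsilon)+O\big(\sqrt{\varepsilon(\varepsilon+\theta)}\big).$$

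Therefore $\theta=O(\varepsilon)$ and $\sigma=O(\sqrt\varepsilon)$.

*Step 2: sliding dissipation.* The condition $u_n\ge0$ gives $\|(A_nx)_-\|=O(1)$, whereas $\rho\to\infty$. By Lemma 2(b) and (c), there are normalized vectors $f^0$ and $x^0$, depending only on $A_n$, such that

$$\big\|f/\|F\|-f^0\big\|=o(1),\qquad\|x/\rho-x^0\|=o(1).$$

Given $A_n$, the entries of $A_tx^0$ are independent standard Gaussians. Thus $\langle f^0,|A_tx^0|\rangle$ has mean $c\langle f^0,\mathbf 1\rangle=c^2+o(1)$ and variance at most $1/N$. Since $\|u_t/\rho-A_tx^0\|=o(1)$, we conclude that

$$d=c^2\mu\rho\,[1+o(1)]. \tag{16}$$

*Step 3: saturation of the bounds.* Put $y=cY$, $\sigma=c\Sigma$, and $\theta=c^2\Theta$. Equations (8) and (15), and Eq. (14) multiplied by $y$, read

$$Y^2+2b_*Y\le\Delta+o(\varepsilon),$$
$$\Sigma^2\le2\mu-\Delta+2\Theta+o(\varepsilon),$$
$$\Theta+\mu=(b_*+\Sigma)Y+o(\varepsilon).$$

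The last relation is equivalent to

$$(\Sigma-Y)^2+\big[\Delta-Y^2-2b_*Y\big]+\big[2\mu-\Delta+2\Theta-\Sigma^2\big]=o(\varepsilon).$$

Each of the three terms is at least $-o(\varepsilon)$, so each is $o(\varepsilon)$. It follows that

$$Y^2+2b_*Y=\Delta+o(\varepsilon),\qquad\Theta+\mu=\tfrac12(\Delta+Y^2)+o(\varepsilon). \tag{17}$$

*Step 4: conclusion.* Note that $\Delta/2\le m(m-b)\le\Delta$. First consider a liquid, for which $b_*=b$. If $r_0=\infty$, then $\Delta=o(\varepsilon)$, and Eq. (17) gives $\mu=o(\varepsilon)$. This is impossible.

If $r_0<\infty$, then $\Delta$ is of order $\varepsilon$, and Eq. (17) gives

$$Y\simeq m-b,\qquad\Theta+\mu\simeq m(m-b).$$

Since $\Theta\ge0$, we must have $r_0\le1$. For $r_0<1$, Eq. (13) follows from $\rho\simeq1/(cY)$ and

$$\eta=\frac{\rho(\theta\rho+d)}\theta\simeq\rho^2\,\frac{\Theta+\mu}{\Theta},\qquad\frac SP=\frac{\theta\rho+d}p\simeq\frac{\Theta+\mu}Y .$$

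It remains to prove existence for $r_0<1$. A dilating state has $b_*<b$ and $\Theta=o(\varepsilon)$. Equation (17) then gives $Y\ge(m-b)[1-o(1)]$, and hence $\mu\ge m(m-b)-o(\varepsilon)$. This contradicts $r_0<1$. There is thus no dilating state, and Lemma 3 supplies a liquid. ∎

The proof shows that $r$ is the fraction of the injected power which is dissipated by sliding. The liquid ends when this fraction reaches 1, that is, when $m$ equals

$$m_C=\tfrac12\big(b+\sqrt{b^2+4\mu}\big). \tag{18}$$

The ratio $m(m-b)/\Delta=m/(m+b)$ is nondecreasing in $\Delta$. Theorem 3 therefore applies on both sides of this threshold, and Theorem 2 covers $\phi<\phi_S$. As $\mu\to0$, we obtain

$$\phi_S=\phi_J-\frac8\pi\mu+O(\mu^2),\qquad\phi_C-\phi_S=\frac1\pi\Big(\sqrt{b^2+4\mu}-b\Big)^2+o(\mu). \tag{19}$$

Up to corrections $o(\mu)$, the phase diagram has only a liquid below $\phi_S$, both branches between $\phi_S$ and $\phi_C$, and only a solid above $\phi_C$.

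For $b=0$, the hysteretic region has width $4\mu/\pi$ to leading order. For fixed $b>0$, its width is positive by Theorem 2 but is only $o(\mu)$. This offers a possible reason why the loop is hard to detect at weak friction. The first term of the width in Eq. (19) behaves as $4\mu^2/(\pi b^2)$ for $b^2\gg\mu$, but our error bound does not establish this coefficient at fixed $b$.

### D. Scaling laws and the fictitious density

Let $\eta_\mu(\Delta)$ denote the expression for $\eta$ in Eq. (13). Its frictionless form is

$$\eta_0(\Delta)=\frac{\pi}{2\big(\sqrt{b^2+\Delta}-b\big)^2},$$

which is proportional to $(\phi_J-\phi)^{-2}$ for $\Delta\ll b^2$. With friction, $\eta_\mu$ has instead a simple pole at the end of the liquid branch. Nevertheless, it is well described by the frictionless law if $\phi_J$ is replaced by

$$\phi_L=\phi_J-\frac4\pi\mu=\frac{\phi_S+\phi_J}2+O(\mu^2). \tag{20}$$

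To see this, put $m'=\sqrt{b^2+\Delta-\mu}$. Using $m^2-m'^2=\mu$, we find

$$(m'-b)^2-(m-b)^2(1-r)=\frac bm(m-m')^2,\qquad \frac{m-m'}{m'-b}=\frac{\mu}{\Delta-\mu}\,\frac{m'+b}{m'+m}\le\frac\mu{\Delta-\mu}.$$

Throughout the range $r<1$, it follows that

$$1-\left(\frac{\phi_J-\phi_L}{\phi_L-\phi}\right)^2\le\frac{\eta_0(\Delta-\mu)}{\eta_\mu(\Delta)}\le1. \tag{21}$$

The shifted frictionless law thus has a relative error of second order in $\mu/\Delta$. Any other shift proportional to $\mu$ leaves a first-order error, because $-d\ln\eta_0/d\ln\Delta=1+b/m$ lies between 1 and 2. This property determines $\phi_L$ without a fit.

Equations (19) and (20) give

$$\phi_L-\phi_C=\frac4\pi\,b\,(m_C-b)+o(\mu).$$

If $b^2/\mu$ is bounded below, we therefore have, for small $\mu$,

$$\phi_S<\phi_C<\phi_L<\phi_J. \tag{22}$$

In this case no liquid exists at $\phi_L$, so that this density is indeed fictitious.

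The density $\phi_S$ plays a similar role for the solid. By Eq. (10) and $P\simeq c\|F\|$, the largest stress ratio $S/P$ of a solid exceeds $b$ by $\sqrt{2\mu-\Delta}$ to leading order. This excess extrapolates to zero at $\phi_S$. At $\phi_C$ it already equals $m_C-b$, so the solid can just carry the stress ratio of the liquid. Equation (18) is thus the macroscopic friction coefficient at jamming, and $b$ is its frictionless value.

## III. Discussion and conclusion

Let us compare these results with the simulations of Otsuki and Hayakawa [5]. They defined $\phi_C$ by the onset of a yield stress under quasistatic shear, and we identify that onset with the end of the liquid branch. The model then reproduces their ordering of the three densities, the location of the hysteresis, and the validity of the frictionless law with a fictitious density. It adds that the hysteresis has no threshold in $\mu$, that it persists for $N\to\infty$, and that $\phi_L$ is fixed by Eq. (20). We do not derive their exponent $-4$ for the Bagnold coefficient, which would require a theory of $\zeta$.

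Grob, Heussinger, and Zippelius [7] described the splitting by a Landau-type flow curve with fitted coefficients. For $\mu=2$, their yield stress appears at $0.8003$ and their extrapolated viscosity diverges at $0.819$, while frictionless disks jam at $0.8433$. The midpoint rule (20) would give $0.822$. Since $\mu=2$ is far outside the range of Theorem 3 and their exponent differs from ours, this agreement may be accidental.

The theory of Wyart and Cates [9] assumes a stress-dependent fraction of frictional contacts. That of DeGiuli and Wyart [10] relies on acoustic noise generated by collisions. The present mechanism needs no stress scale, inertia, or elasticity. It may therefore be relevant to the experiments of Ref. [8], where hysteresis requires friction but not inertia.

The threshold of the solid has known antecedents. Bo *et al.* [17] located the threshold for balanced Coulomb forces on sparse random graphs by a numerical cavity method. In the Gaussian geometry, Eq. (4) is an instance of the statistical dimension of a cone [18], and $\phi_J=2$ is Cover's threshold [19]. Theorem 1 is thus an application of standard methods. The new results are Theorems 2 and 3 and their consequences.

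It has long been known that Coulomb friction violates the limit theorems of plasticity [20], and that the onset of motion of a single frictional disk can depend on its history [21]. Those results do not show that a finite interval of densities survives in a large disordered system. Nor does Theorem 2 follow from the existence theorem of Acary *et al.* [22], which requires some $x$ with $w+Ax$ in the interior of $\mathcal K^*$. Any solid rules out such an $x$, since $\langle F,w+Ax\rangle=-S<0$. The same inequality shows that coexistence would be impossible if sliding contacts had to open according to $u_n\ge\mu|u_t|$. The hysteresis arises because Coulomb contacts slide without opening.

We should note the limitations of the analysis. The theorems concern the mean-field model, and they are not proofs for disks in two dimensions. Rotations are treated like the other coordinates, which suits irregular grains better than disks. The contact network is frozen, and we prove the existence of the branches but not their dynamical stability. Finally, the grains are rigid, so the solid branch lies at $\dot\gamma=0$. Plastic flow at a finite shear rate and the elastic law $P\propto\phi-\phi_S$ of Ref. [5] are outside the model.

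In conclusion, Coulomb's law alone splits the jamming point of a random contact network. Solid and liquid branches coexist in the thermodynamic limit for every $\mu>0$. At weak friction, the width of the hysteretic region, the viscosity, and the macroscopic friction coefficient are given by Eqs. (13), (18), and (19), and the fictitious density of the liquid scaling law is the midpoint of $\phi_S$ and $\phi_J$.
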